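\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Monge Solutions of the Optimal Skorokhod Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Brenier and Gangbo--McCann say that, for suitable costs, an optimal transport plan is unique and is given by a map. Beiglb\"ock, Cox and Huesmann developed optimal Skorokhod embedding as a transport problem and asked when its solutions are of Monge type, that is, use no randomness besides the Brownian path.

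We prove a Gangbo--McCann theorem for costs that depend on the whole path. If the Cameron--Martin gradient of the cost is twisted, the optimal stopping time is unique and non-randomized after time zero. This holds in every dimension, for every target law, and under any convex constraint on the joint law of the stopping time and the stopped position. We also prove a Brenier theorem: for a quadratic cost in several additive functionals, the optimizer is the hitting time of a barrier with convex sections. Smoothness of the cost alone does not give a Monge solution. However, one explicit and arbitrarily small perturbation restores the Monge property for all Lipschitz costs and all targets at once. The proofs exhibit an optimal embedding as a family of classical transport plans between pasts and futures.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Brownian motion in $\R^d$ whose initial law $\lambda$ has a finite second moment, and let $\mu$ be a probability on $\R^d$. A stopping time $\tau$ solves the Skorokhod embedding problem if
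\begin{equation}\label{SEP}\tag{SEP}
B_\tau\sim\mu,\qquad \E[\tau]<\infty .
\end{equation}
Given a cost $\gamma_t$ which depends on the path up to time $t$, one seeks a solution that minimizes $\E[\gamma_\tau]$. Beiglb\"ock, Cox and Huesmann \cite{BCH} showed that this problem behaves like Kantorovich's transport problem. It has minimizers among randomized stopping times, it has a dual, and its minimizers obey a monotonicity principle.

The next step in transport theory is the theorem of Brenier \cite{Br} and Gangbo--McCann \cite{GM}: under a condition on the cost, the optimal plan is unique and solves Monge's problem. For embeddings, a Monge solution is a stopping time of the filtration of $B$ itself. An example in \cite[Section 6.4]{BCH} shows that there may be no such optimizer, and the authors ask when there is one. The criteria known so far concern costs that see the past through a few parameters, or ignore part of it. The purpose of this paper is to give a criterion for general path-dependent costs.

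\subsection{A motivating example --- Root's construction with several clocks}

Root's embedding \cite{Root} minimizes $\E[\tau^2]$ and Rost's \cite{Rost} maximizes it. Each stops when the clock $t$ enters an interval which depends on $B_t$. They play the role of the monotone couplings on the line. To find the counterpart of Brenier's map, replace the clock by a vector of additive functionals
\[
\Phi_t=\int_0^t\phi(B_r)\,dr,\qquad \phi=(\phi_1,\dots,\phi_m).
\]
Write $\mathcal F^B$ for the filtration of $B$.

\begin{theorem}[Convex barriers]\label{thm:Brenier}
Let $\phi_1,\dots,\phi_m$ be bounded, real analytic and linearly independent, and suppose that some linear combination of them is strictly positive. Let $Q$ be an invertible symmetric $m\times m$ matrix. Assume that $\lambda\perp\mu$, that $\mu$ has a finite moment of some order $p>4$, and that \eqref{SEP} has a solution. Then exactly one solution $\tau$ of \eqref{SEP} minimizes $\E\ip{Q\Phi_\tau}{\Phi_\tau}$. There are convex sets $R_x\subseteq\R^m$, $x\in\R^d$, such that almost surely
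\begin{equation}\label{eq:barrier}
\tau=\inf\{t\ge0:\Phi_t\in R_{B_t}\}.
\end{equation}
Moreover, there are convex functions $u_x$ on $\R^m$ such that
\begin{equation}\label{eq:gradient}
-Q\,\E[\Phi_\tau-\Phi_t\,|\,\mathcal F^B_t]\in\partial u_{B_t}(\Phi_t)\qquad dt\otimes d\P\text{-a.e.\ on }\{t<\tau\}.
\end{equation}
\end{theorem}

The case $m=1$, $\phi=1$, $Q=\pm1$ is that of Root and Rost. In general the pasts are not ordered, so there is no barrier to guess in advance. Formula \eqref{eq:gradient} indicates what replaces the order. At each position $x$, the expected future is the gradient of a convex function of the past, as it would be in a quadratic transport problem.

\subsection{The optimization problem and the Monge property}

Let $S$ be the space of stopped paths, that is, of continuous maps $f:[0,t]\to\R^d$ with $t\ge0$. We write $|f|=t$ for the length of $f$ and $e(f)=f(t)$ for its endpoint. A \emph{cost} is a Borel function $\gamma:S\to\R$, and $\gamma_t=\gamma(B|t)$, where $B|t$ is the path up to time $t$. We work on a stochastic basis $(\mathcal G_t)$ which carries $B$ and a $\mathcal G_0$-measurable uniform variable independent of $B$.

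Fix a convex set $\C$ of probabilities on $\R_+\times\R^d$ whose first marginals have finite mean. A stopping time is \emph{admissible} if $\law(\tau,B_\tau)\in\C$. We consider the problem
\begin{equation}\label{Opt}\tag{Opt}
\inf\big\{\E[\gamma_\tau]:\ \tau\text{ admissible},\ \E|\gamma_\tau|<\infty\big\}.
\end{equation}
We speak of the \emph{standard problem} when the admissible times are the solutions of \eqref{SEP}. One may also impose a bound on $\P(\tau>T)$, as proposed in \cite[Section 1.4]{BCH}, or prescribe the law of $\tau$, or the laws of both $\tau$ and $B_\tau$.

A \emph{rule} is a stopping time of the raw canonical filtration on $C(\R_+,\R^d)$.

\begin{definition}
The problem \eqref{Opt} has the \emph{Monge property} if for any optimizers $\tau,\tau'$ there is a rule $\rho$ such that $\tau,\tau'\in\{0,\rho(B)\}$ almost surely.
\end{definition}

Randomization at time zero has to be allowed, since the constraint can force it. It does not occur in the standard problem when $\lambda\perp\mu$, because the law of $B_0$ on $\{\tau=0\}$ is dominated by both $\lambda$ and $\mu$. In that case the Monge property says that there is at most one optimizer, and that it is a stopping time of the Brownian filtration. Existence of optimizers is a separate question, which is settled by compactness for semicontinuous costs; see \cite[Section 4.1]{BCH} and \cite{JM}.

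\subsection{Twisted costs}

A \emph{direction} is a non-zero, continuous, piecewise linear, compactly supported function $h:\R_+\to\R^d$. We require $h(0)=0$ unless $\lambda$ is absolutely continuous. Let $s(h)$ be the last point of its support. If $|f|>s(h)$, then $f+\eps h$ has the same length and endpoint as $f$. Fix a countable set $\H$ of directions. Unless we say otherwise, it consists of those with rational nodes, rational values and $h(0)=0$.

For $f\in S$ and a path $\eta$ starting at $0$, let $f\oplus\eta$ follow $f$ and then continue with the increments of $\eta$. For a function $F$ on $S$ and an almost surely finite rule $\sigma$, put
\[
F[f,\sigma]=\int F\big(f\oplus(\eta|\sigma(\eta))\big)\,\W(d\eta),
\]
where $\W$ is Wiener measure. We call $F[f,\sigma]$ \emph{finite} if the integral converges absolutely.

\begin{definition}\label{def:twist}
A cost $\gamma$ is \emph{twisted} if the following two conditions hold.
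\begin{enumerate}
\item[(D)] For $h\in\H$ and $|f|>s(h)$, the derivative $\partial_h\gamma(f)=\frac{d}{d\eps}\gamma(f+\eps h)|_{\eps=0}$ exists, and
\[
|\gamma(f+\eps h)-\gamma(f)|\le|\eps|L_h(f)\qquad\text{for }|\eps|\le1 .
\]
Here $L_h\ge0$ is Borel and $\E[L_h(B|\tau)]<\infty$ for admissible $\tau$.
\item[(T)] Almost surely the following holds for all $t>0$, with $f=B|t$. If $\sigma$ is a rule with finite mean such that
\begin{equation}\label{eq:fork}
L_h[f,\sigma]<\infty\quad\text{and}\quad(\partial_h\gamma)[f,\sigma]=\partial_h\gamma(f)\qquad\text{for all $h\in\H$ with $s(h)<t$,}
\end{equation}
then $\sigma=0$ almost surely.
\end{enumerate}
\end{definition}

Condition (T) says that the cost of going on is never stationary under all perturbations of the past. Our main result is the following.

\begin{theorem}[Twist implies Monge]\label{thm:twist}
If $\gamma$ is twisted, then \eqref{Opt} has the Monge property.
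\end{theorem}

Nothing is assumed about the target law. The cost need not be continuous or convex, and adding to it any Borel function of $(t,B_t)$ does not affect the hypothesis. The regularity which transport theory asks of the source measure is supplied by the Brownian past.

The cost in the example of \cite{BCH} is built from a measure isomorphism, so one might hope that (D) alone is enough. It is not.

\begin{theorem}[Smoothness is not enough]\label{thm:counter}
Let $d=1$ and $\lambda=\delta_0$. There are an absolutely continuous law $\mu$ with all moments and a continuous cost $\gamma:S\to[0,1]$ with the following properties. On paths of a given length, $\gamma$ is $C^\infty$ for the uniform norm, and each derivative is bounded uniformly in the length. The standard problem has an optimizer, but no optimizer is a function of $B$.
\end{theorem}

The failure is, however, unstable. Extend stopped paths as constants, let $f^1$ be the first coordinate of $f$, and put
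\begin{equation}\label{eq:theta}
\begin{aligned}
x_n(f)&=f^1(3\cdot2^{-n-1})-\tfrac12f^1(2^{-n})-\tfrac12f^1(2^{-n+1}),\\
\vartheta(f)&=e^{-|f|}\sum_{n\ge1}2^{-n}\sin\big(4^nx_n(f)\big).
\end{aligned}
\end{equation}
The function $\vartheta$ is continuous on $S$ and $|\vartheta|\le1$.

\begin{theorem}[A universal perturbation]\label{thm:perturb}
Let $\gamma$ be a cost with $|\gamma(f)-\gamma(g)|\le C(1+|f|)\|f-g\|_\infty$ whenever $|f|=|g|$. For every $\delta\ne0$, every $\lambda$ and every $\C$, the problem with cost $\gamma+\delta\vartheta$ has the Monge property.
\end{theorem}

\subsection{Pasts and futures --- the exchange principle}

A stopping time is not a coupling, so transport theory cannot be applied to it directly. But couplings appear if we interrupt an optimizer at an independent time. A particle which is still running then has a past $f$ and a rule $\sigma$ for its future. Particles at the same time and place can trade their rules without changing the law of $(\tau,B_\tau)$. The joint law of past and rule should therefore be an optimal plan, in the classical sense, for the cost $\gamma[f,\sigma]$.

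Theorem \ref{thm:exchange} makes this precise. It is a monotonicity principle which holds under every constraint $\C$. Unlike the stop-go principle of \cite{BCH}, it compares two running particles, and so its pasts can be varied in Cameron--Martin directions. A randomized optimizer assigns several rules to one past. We show that on each Cameron--Martin line this happens at only countably many points, unless the rules give the same gradient.

\subsection{New horizons}

We do not characterize all costs with the Monge property. Twist is sufficient but not necessary: the cave embedding of \cite{BCH} is a Monge solution for a cost whose gradient vanishes. It would be interesting to have an existence theorem, in the style of Sudakov, for a large class of costs which are not twisted. The regularity of the sets $R_x$ in Theorem \ref{thm:Brenier} is also open. Finally, the proof of the exchange principle uses only the Markov property, but our other proofs use the Gaussian structure. We do not treat other processes or several marginals.

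\subsection{Background}

The classical embeddings are surveyed in \cite{Ob}. For those which solve an optimization problem, \cite{BCH} derives the barrier form from the monotonicity principle, one cost at a time. The same approach was used for several marginals \cite{BCH2}, for the left-curtain coupling \cite{BHT}, for a prescribed law of $\tau$ \cite{BEES}, and for constraints on the paths \cite{ACH}. Beiglb\"ock, Nutz and Stebegg \cite{BNS} proved that non-randomized embeddings are dense. They also showed that randomization can be removed when the cost ignores an initial part of the path during which nothing is stopped.

The closest earlier work is that of Ghoussoub, Kim and Palmer. In \cite{GKP1} they introduced the \emph{stochastic twist condition} for costs $c(B_0,B_\tau)$, and condition (T) is a path-space version of their idea. They proved uniqueness and a hitting time representation by attaining the dual problem, under assumptions on $\Delta_yc$ and on the marginals. In \cite{GKP2} they extended this to submartingale costs which depend on the past through an auxiliary process, again by duality and under further regularity hypotheses. Running costs which are monotone in time are treated in \cite{GKP0}. Our argument uses no dual optimizer.

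Several tools are borrowed. The passage from optimality to a monotone set through Kellerer's theorem \cite{Ke} follows \cite{BGMS}. Counting the corners of a monotone set is a standard device in one-dimensional transport; compare \cite{BJ}. Deducing uniqueness by mixing two optimizers is as in \cite{GM,BCH}. For Monge's problem on Wiener space without adaptedness, see \cite{FU}.

\subsection{Outline of the article}

Section \ref{sec:examples} applies Theorem \ref{thm:twist} to costs which have no finite-dimensional phase space. Section \ref{sec:prelim} collects facts on stopping times. The exchange principle is proved in Section \ref{sec:exchange}, and Theorems \ref{thm:twist} and \ref{thm:perturb} in Section \ref{sec:monge}. Section \ref{sec:barrier} proves Theorem \ref{thm:Brenier}, and Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\subsection{Frequently used notation}
\begin{itemize}
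\item $\W_\lambda$ is the law of $B$, and $\W=\W_{\delta_0}$. Paths are denoted by $\omega$ under $\W_\lambda$ and by $\eta$ under $\W$.
\item $\omega|t\in S$ is the restriction of $\omega$ to $[0,t]$.
\item For a rule $\sigma$ applied to $\eta$, expectations such as $\E[\sigma]$ refer to $\W$.
\item ``Almost every $(s,\omega)$'' refers to $ds\otimes\W_\lambda$.
\end{itemize}

\section{Particular embeddings}\label{sec:examples}

When the cost depends strongly on the past, \eqref{eq:fork} is a heavily overdetermined system for $\sigma$. We give two examples. In both, $\lambda$ and $\C$ are arbitrary.

\subsection{Self-interacting paths}

\begin{lemma}\label{lem:analytic}
Almost every path $\omega$ has the following property. A real analytic function on $\R^d$ which vanishes on $\omega([0,t])$ for some $t>0$ vanishes identically.
\end{lemma}

\begin{proof}
By rotation invariance and Blumenthal's law, every point of the unit sphere is almost surely a limit point of $(\omega_r-\omega_0)/|\omega_r-\omega_0|$ as $r\downarrow0$. Take such a path, and suppose that $K\not\equiv0$ is analytic and vanishes on $\omega([0,t])$. Let $P$ be the first non-zero homogeneous term in the Taylor series of $K$ at $\omega_0$, and let $n$ be its degree. Dividing $K(\omega_r)=0$ by $|\omega_r-\omega_0|^n$ shows that $P$ vanishes on the sphere, a contradiction.
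\end{proof}

\begin{theorem}\label{thm:pair}
Let $k:\R^d\to[0,\infty)$ be even, not identically zero, and vanish at infinity. Suppose that $k$ has a bounded holomorphic extension to a strip $\{|\mathrm{Im}\,z|<a\}$. For either sign and any Borel function $c$, the cost
\[
\gamma_t=\pm\int_0^t\!\!\int_0^tk(B_r-B_{r'})\,dr\,dr'+c(t,B_t)
\]
is twisted. Hence \eqref{Opt} has the Monge property.
\end{theorem}

Gaussian kernels and the smoothed Coulomb kernel $(1+|x|^2)^{-1/2}$ are examples.

\begin{proof}
By Cauchy's estimates $\nabla k$ is bounded. So (D) holds with $L_h(f)=2\|\nabla k\|_\infty\|h\|_{L^1}|f|$. Let $|f|=t>s(h)$ and $\E[\sigma]<\infty$. Since $k$ is even,
\[
(\partial_h\gamma)[f,\sigma]-\partial_h\gamma(f)=\pm2\int_0^t\ip{h(r)}{\nabla K(f(r))}\,dr,\qquad K(x)=\E\int_0^\sigma k\big(x-f(t)-\eta_r\big)\,dr .
\]
If \eqref{eq:fork} holds, then $\nabla K$ vanishes along $f$. The function $K$ is analytic, so it is constant by Lemma \ref{lem:analytic}. It vanishes at infinity, so $K=0$. As $\int K\,dx=\E[\sigma]\int k\,dx$, we get $\sigma=0$.
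\end{proof}

\subsection{Fractional costs}

Let $d=1$, $H\in(0,1)\setminus\{\frac12\}$ and $a=H-\frac12$. The Riemann--Liouville process $Y_t=\int_0^t(t-r)^a\,dB_r$ is given pathwise by
\[
Y(f)=t^a\big(f(t)-f(0)\big)+a\int_0^t(t-r)^{a-1}\big(f(r)-f(t)\big)\,dr,\qquad t=|f|>0 .
\]
We use this formula if $f$ is H\"older continuous of every order below $\frac12$, and we put $Y(f)=0$ in all other cases.

\begin{theorem}\label{thm:frac}
Let $c(t,x,y)$ be Borel and differentiable in $y$, with $c_y$ bounded and nowhere zero. Then $\gamma_t=c(t,B_t,Y_t)$ is twisted. Hence \eqref{Opt} has the Monge property.
\end{theorem}

\begin{proof}
For a H\"older path $f$ of length $t>s(h)$, the map $\eps\mapsto Y(f+\eps h)$ is affine with slope
\[
\int_0^t(t-r)^ah'(r)\,dr=a\int_0^t(t-r)^{a-1}h(r)\,dr .
\]
The slope is bounded in $t$, so (D) holds with a constant $L_h$. Write $c_y(f)=c_y(|f|,e(f),Y(f))$. If \eqref{eq:fork} holds, then
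\[
\E\big[c_y(f\oplus\eta|\sigma)\,(t+\sigma-r)^{a-1}\big]=c_y(f)\,(t-r)^{a-1}\qquad\text{for all }r\in(0,t),
\]
because both sides are continuous in $r$ and have the same integral against each $h$. Multiply by $(t-r)^{1-a}$ and let $r\uparrow t$. Dominated convergence gives $c_y(f)\,\W(\sigma=0)=c_y(f)$, so $\sigma=0$.
\end{proof}

\begin{remark}
Let $\lambda$ be absolutely continuous and $\gamma_t=c(B_0,B_t)$, with $\nabla_xc$ bounded. Include in $\H$ the rational directions with $h(0)\neq0$. Then \eqref{eq:fork} reads $\E[\nabla_xc(x,y+\eta_\sigma)]=\nabla_xc(x,y)$, and (T) is the stochastic twist condition of \cite{GKP1}, stated for all rules of finite mean.
\end{remark}

\section{Preliminaries on stopping times}\label{sec:prelim}

We use Galmarino's test without comment. For a rule $\rho$, whether $\rho(\omega)>s$, and whether $\rho(\omega)=s$, depends only on $\omega|s$.

A \emph{mixture} is a jointly Borel family of rules $(\rho_i)_{i\in I}$ indexed by a standard Borel probability space $I$. From the uniform variable we can construct a $\mathcal G_0$-measurable random index $\iota$, independent of $B$. Then $\rho_\iota(B)$ is a stopping time. The mixture \emph{represents} $\tau$ if $(B,\rho_\iota(B))$ and $(B,\tau)$ have the same law.

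Every stopping time has a canonical representation; see \cite{BC} or \cite[Section 3.2]{BCH}. There is a Borel function $A:S\to[0,1]$, increasing and right-continuous along every path, with $\P(\tau\le t\,|\,B)=A(B|t)$. The \emph{quantile rules}
\[
\rho_u(\omega)=\inf\{t\ge0:A(\omega|t)\ge u\},\qquad u\in(0,1),
\]
increase with $u$. With Lebesgue measure on $(0,1)$, they represent $\tau$.

\begin{lemma}\label{lem:criterion}
Suppose that the quantile rules of every optimizer satisfy
\begin{equation}\label{eq:nofork}
\rho_u=\rho_v\quad\W_\lambda\text{-a.s.\ on }\{\rho_u>0\},\qquad\text{for almost all }u<v .
\end{equation}
Then \eqref{Opt} has the Monge property.
\end{lemma}

\begin{proof}
Let $\tau,\tau'$ be optimizers. The average of the laws of $(B,\tau)$ and $(B,\tau')$ is the law of $(B,\tau'')$ for a stopping time $\tau''$. Since $\C$ is convex, $\tau''$ is an optimizer. Let $\rho_u$ be its quantile rules and $\rho=\lim_{v\uparrow1}\rho_v$, which is a rule. By \eqref{eq:nofork}, $\rho_u\in\{0,\rho\}$ almost surely for almost every $u$. Thus $\tau''\in\{0,\rho(B)\}$ almost surely, and the same follows for $\tau$ and $\tau'$.
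\end{proof}

\section{The exchange principle}\label{sec:exchange}

Fix any mixture $(\rho_i)_{i\in I}$ which represents an optimizer of \eqref{Opt}, and write $\tau=\rho_\iota(B)$. The set of \emph{running particles} is the Borel set
\[
Z=\{(f,i)\in S\times I:\ \rho_i>|f|\text{ on the paths which extend }f\}.
\]
A particle $z=(f,i)$ has the \emph{past} $f_z=f$ and the \emph{future} $\sigma_z(\eta)=\rho_i(f\oplus\eta)-|f|$, which is a rule.

Let $\zeta$ be a $\mathcal G_0$-measurable standard exponential variable, independent of $(B,\iota)$. Let $\nu$ be the law of $(B|\zeta,\iota)$ on the event $\{\tau>\zeta\}$. A property holds $\nu$-a.e.\ if and only if it holds at $(\omega|s,i)$ for almost all $(s,\omega,i)$ with $\rho_i(\omega)>s$. By the Markov property at $\zeta$,
\begin{equation}\label{eq:markov}
\E[F(B|\tau);\tau>\zeta]=\int F[f_z,\sigma_z]\,\nu(dz)\qquad\text{for Borel }F\ge0 .
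\end{equation}

Particles are said to \emph{match} if their pasts have the same endpoint and the same length. In the standard problem we require only the same endpoint.

\begin{theorem}[Exchange principle]\label{thm:exchange}
There is a Borel set $\Gamma\subseteq Z$ of full $\nu$-measure with the following properties. For $z\in\Gamma$, both $\E[\sigma_z]$ and $\gamma[f_z,\sigma_z]$ are finite. For matching $z_1,\dots,z_n\in\Gamma$ and $z_{n+1}=z_1$,
\begin{equation}\label{eq:cyclic}
\sum_{j=1}^n\gamma[f_{z_j},\sigma_{z_j}]\le\sum_{j=1}^n\gamma[f_{z_j},\sigma_{z_{j+1}}]
\end{equation}
whenever the terms on the right are finite.
\end{theorem}

We use the following consequence of Kellerer's duality theorem \cite{Ke}, proved in \cite[Section 2]{BGMS}. \emph{Let $\nu$ be a finite measure on a standard Borel space $Z$, and let $E\subseteq Z^n$ be Borel. Either there is a $\nu$-null set $N$ such that every point of $E$ has a coordinate in $N$, or $E$ is charged by a measure all of whose marginals equal $\nu$.}

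\begin{proof}
By \eqref{eq:markov}, the set $Z_0$ on which $\E[\sigma_z]$ and $\gamma[f_z,\sigma_z]$ are finite has full measure. Abbreviate $f_j=f_{z_j}$ and $\sigma_j=\sigma_{z_j}$. For integers $n\ge2$ and $M\ge1$, let $E_{n,M}$ be the set of matching tuples in $Z_0^n$ which violate \eqref{eq:cyclic} and satisfy $|\gamma|[f_j,\sigma_{j+1}]\le M$ for all $j$. This set is Borel and invariant under cyclic shifts. If the first alternative above holds for all $n$ and $M$, we obtain $\Gamma$ by removing countably many null sets from $Z_0$.

Suppose that the second alternative holds for some $E_{n,M}$. Restrict the measure to this set and average it over cyclic shifts. This gives a non-zero, shift-invariant measure $\pi$ on $E_{n,M}$ whose marginals equal $\theta\nu$ for some Borel $\theta:Z\to[0,1]$. Let $\kappa(z,\cdot)$ be the conditional law of $z_2$ given $z_1=z$ under $\pi$.

We define a new stopping time $\tau'$, using further independent $\mathcal G_0$-measurable uniform variables. On $\{\tau\le\zeta\}$ let $\tau'=\tau$. On $\{\tau>\zeta\}$ let $z=(B|\zeta,\iota)$. With probability $1-\theta(z)$, again let $\tau'=\tau$. With probability $\theta(z)$, draw $z'$ from $\kappa(z,\cdot)$ and let
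\[
\tau'=\zeta+\sigma_{z'}(B_{\zeta+\cdot}-B_\zeta).
\]
These choices are $\mathcal G_\zeta$-measurable, so $\tau'$ is a stopping time. For Borel $F\ge0$, the Markov property gives
\begin{equation}\label{eq:swap}
\E[F(B|\tau')]+\int F[f_1,\sigma_1]\,d\pi=\E[F(B|\tau)]+\int F[f_1,\sigma_2]\,d\pi .
\end{equation}

Take $F(f)=|f|$. Since $\int\E[\sigma_1]\,d\pi=\int\E[\sigma_2]\,d\pi$, we get $\E[\tau']=\E[\tau]$. Next take for $F$ a bounded function of $(|f|,e(f))$, or of $e(f)$ in the standard problem. As the particles match, $F[f_1,\sigma_2]=F[f_2,\sigma_2]$, and the two integrals in \eqref{eq:swap} agree by shift invariance. Hence $\tau'$ is admissible.

The choice $F=|\gamma|$ gives $\E|\gamma_{\tau'}|\le\E|\gamma_\tau|+M$. We may therefore apply \eqref{eq:swap} to the positive and negative parts of $\gamma$ and subtract. By shift invariance,
\[
\E[\gamma_{\tau'}]-\E[\gamma_\tau]=\frac1n\int\sum_{j=1}^n\big(\gamma[f_j,\sigma_{j+1}]-\gamma[f_j,\sigma_j]\big)\,d\pi<0 .
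\]
This contradicts optimality.
\end{proof}

The next lemma takes the place of the almost everywhere differentiability of a Kantorovich potential.

\begin{lemma}[Corners are negligible]\label{lem:corner}
Let $h$ be a direction, let $\Gamma'\subseteq\{z\in\Gamma:|f_z|>s(h)\}$ be Borel, and let $a,b:\Gamma'\to\R$ be Borel. Suppose that for each $z\in\Gamma'$ the function
\[
\eps\mapsto\gamma[f_z+\eps h,\sigma_z]
\]
is finite near $0$, and that all limit points of its difference quotients at $0$ lie in $[a(z),b(z)]$. Then for each $s>s(h)$ and almost every $\omega$,
\[
a(\omega|s,i')\le b(\omega|s,i)\qquad\text{whenever }(\omega|s,i),\,(\omega|s,i')\in\Gamma' .
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of paths $f$ of length $s$ for which the conclusion fails. It is a projection of a Borel set, hence universally measurable. We claim that $D$ meets every line $\{f_\eps=f_0+\eps h:\eps\in\R\}$ in a countable set.

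For each $f_\eps\in D$ we can choose particles $z^-_\eps,z^+_\eps\in\Gamma'$ with past $f_\eps$, and rationals $p<q$ and $\delta>0$, with the following property. For $0<|\eps'-\eps|<\delta$, the slope of $r\mapsto\gamma[f_r,\sigma_z]$ between $\eps$ and $\eps'$ is finite, is less than $p$ if $z=z_\eps^-$, and is greater than $q$ if $z=z^+_\eps$. Suppose that two points $\eps<\eps'<\eps+\delta$ have the same triple $(p,q,\delta)$. Let $\sigma$ be the future of $z_\eps^-$ and $\sigma'$ that of $z_{\eps'}^+$. Then
\[
\gamma[f_{\eps'},\sigma]-\gamma[f_\eps,\sigma]<p(\eps'-\eps)<q(\eps'-\eps)<\gamma[f_{\eps'},\sigma']-\gamma[f_\eps,\sigma'] .
\]
The two particles match, so this contradicts \eqref{eq:cyclic} with $n=2$. Points with the same triple are thus $\delta$-separated, which proves the claim.

Let $\lambda'=\lambda$ if $h(0)=0$, and let $\lambda'$ be a standard Gaussian law otherwise. Then $\W_\lambda\ll\W_{\lambda'}$, and by the Cameron--Martin theorem $\W_{\lambda'}$ is quasi-invariant under translation by $\eps h$. By the claim and Fubini's theorem, $\W_{\lambda'}((\omega+\eps h)|s\in D)=0$ for almost every $\eps$. Hence $\W_\lambda(\omega|s\in D)=0$.
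\end{proof}

\section{Monge solutions}\label{sec:monge}

\subsection{Proof of Theorem \ref{thm:twist}}

Let $\rho_u$ be the quantile rules of an optimizer. We verify \eqref{eq:nofork}. The exchange principle sees only particles which are running at an independent time, whereas the optimizer may randomize on a thin set of stopped paths. To reach that set, we use a mixture which contains many ways of switching from $\rho_u$ to $\rho_v$.

\smallskip
\noindent{\bf Step 1.} Let $\mathcal A$ be a countable algebra which generates the Borel sets of $S$. For $u<v$ and $G\in\mathcal A$, define the rule
\[
\rho_{u,v,G}(\omega)=\begin{cases}\rho_v(\omega)&\text{if }\rho_u(\omega)<\infty\text{ and }\omega|\rho_u(\omega)\in G,\\ \rho_u(\omega)&\text{otherwise.}\end{cases}
\]
Let $(u,v)$ be the order statistics of two independent uniform variables. Independently, choose $G$ according to a probability $p$ on $\mathcal A$ with $p(G)=p(S\setminus G)>0$ for all $G$. Given $\omega$, $u$ and $v$, the rule then equals each of $\rho_u$ and $\rho_v$ with probability $\frac12$. So this mixture represents the optimizer. Let $\Gamma$ be the set which Theorem \ref{thm:exchange} gives for it.

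\smallskip
\noindent{\bf Step 2.} Fix $h\in\H$. By (D) and \eqref{eq:markov}, the set
\[
\Gamma'=\{z\in\Gamma:|f_z|>s(h),\ L_h[f_z,\sigma_z]<\infty\}
\]
has full measure in $\{|f_z|>s(h)\}$. For $z\in\Gamma'$ we have $(f_z+\eps h)\oplus\eta=(f_z\oplus\eta)+\eps h$. By dominated convergence, Lemma \ref{lem:corner} applies with $a(z)=b(z)=(\partial_h\gamma)[f_z,\sigma_z]$.

For almost all $(u,v,s,\omega)$ with $\rho_u(\omega)>s>s(h)$, the particle $(\omega|s,(u,v,G))$ lies in $\Gamma'$ for every $G\in\mathcal A$. By the lemma, its value of $a$ is the same as for $G=\emptyset$. Write $N_t=\partial_h\gamma(B|t)$, and regard $\rho_u,\rho_v$ as functions of $B$. Integrating over $\omega$ and using the Markov property at $s$, we find
\[
\E\big[(N_{\rho_v}-N_{\rho_u})\,;\ B|\rho_u\in G,\ \rho_u>s\big]=0
\]
for almost all $u<v$, almost all $s>s(h)$ and all $G\in\mathcal A$. The integrand is integrable for almost all $(u,v)$, since $|\partial_h\gamma|\le L_h$. Let $s\downarrow s(h)$. As $\mathcal A$ generates the Borel sets,
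\begin{equation}\label{eq:envelope}
\E\big[N_{\rho_v}\,\big|\,(B|\rho_u)\big]=N_{\rho_u}\qquad\text{a.s.\ on }\{\rho_u>s(h)\}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} Fix $u<v$ such that \eqref{eq:envelope} holds for all $h\in\H$, and such that $\rho_v$ and all $L_h(B|\rho_v)$ are integrable. Almost every pair has these properties. For $f=B|\rho_u$, let $\sigma_f(\eta)=\rho_v(f\oplus\eta)-|f|$. This is a rule because $\rho_v\ge\rho_u$. By the strong Markov property at $\rho_u$, almost surely $\sigma_f$ has finite mean, and \eqref{eq:envelope} says that $(f,\sigma_f)$ satisfies \eqref{eq:fork}. Condition (T) gives $\sigma_f=0$ on $\{\rho_u>0\}$. This is \eqref{eq:nofork}, and Lemma \ref{lem:criterion} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:perturb}}

Apply Theorem \ref{thm:exchange} to the cost $\gamma+\delta\vartheta$ and the quantile rules of an optimizer. For $z\in\Gamma$ put
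\[
w(z)=\E\big[e^{-|f_z|-\sigma_z}\big],\qquad \Lambda(z)=C\big(1+|f_z|+\E[\sigma_z]\big)<\infty .
\]
Let $h_n$ be the tent function of height one on $[2^{-n},2^{-n+1}]$, in the first coordinate. If $|f|>2^{-n+1}$, adding $\eps h_n$ to $f$ increases $x_n(f)$ by $\eps$ and leaves every other $x_k(f)$ unchanged. Hence Lemma \ref{lem:corner} applies to $h_n$, with $a(z)$ and $b(z)$ equal to
\[
\delta\,w(z)\,2^n\cos\big(4^nx_n(f_z)\big)\mp\Lambda(z).
\]
Thus, for almost all $(s,\omega)$, any two particles $z,z'\in\Gamma$ with past $\omega|s$ satisfy
\[
|\delta|\,|w(z)-w(z')|\;2^n\big|\cos\big(4^nx_n(\omega)\big)\big|\le\Lambda(z)+\Lambda(z')\qquad\text{whenever }2^{-n+1}<s .
\]
The variables $x_n(B)$ are independent centered Gaussians of variance $2^{-n-2}$. So $4^nx_n(B)$ is asymptotically uniform modulo $2\pi$. By the Borel--Cantelli lemma, $|\cos(4^nx_n(B))|\ge\frac12$ infinitely often, almost surely. It follows that $w(z)=w(z')$.

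If $z=(\omega|s,u)$ and $z'=(\omega|s,v)$ with $u<v$, then $\sigma_z\le\sigma_{z'}$. So $w(z)=w(z')$ forces $\sigma_z=\sigma_{z'}$ almost surely. Therefore $\rho_u=\rho_v$ almost surely on $\{\rho_u>s\}$, for almost all $u<v$ and $s$. Letting $s\downarrow0$ gives \eqref{eq:nofork}. \qed

\section{Convex barriers}\label{sec:barrier}

In this section we prove Theorem \ref{thm:Brenier} and keep its assumptions. We write $\Phi(f)=\int_0^{|f|}\phi(f(r))\,dr$ and $\gamma(f)=\ip{Q\Phi(f)}{\Phi(f)}$. If $e(f)=x$ and $\E[\sigma^2]<\infty$, then
\begin{equation}\label{eq:quadratic}
\gamma[f,\sigma]-\gamma(f)=2\ip{\Phi(f)}{Q\,m(x,\sigma)}+q(x,\sigma),\qquad m(x,\sigma)=\E\int_0^\sigma\phi(x+\eta_r)\,dr,
\end{equation}
where $q(x,\sigma)$ does not otherwise depend on $f$.

By the inequalities of Doob and Burkholder--Davis--Gundy, $\E[\tau^{p/2}]$ is bounded over the solutions of \eqref{SEP}. Since $|\gamma(f)|\le C|f|^2$ and $p>4$, the variables $\gamma_\tau$ are uniformly integrable. The set of laws of $(B,\tau)$ is weakly compact \cite[Sections 3.3 and 7.1]{BCH}, and $\gamma$ is continuous. So an optimizer exists.

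\subsection{Uniqueness}

The first lemma is an elementary case of the Bouleau--Hirsch criterion \cite{BH}.

\begin{lemma}\label{lem:density}
If $N\subseteq\R^d\times\R^m$ is Lebesgue null, then $(\omega_s,\Phi(\omega|s))\notin N$ for almost all $(s,\omega)$.
\end{lemma}

\begin{proof}
We may take $N$ Borel. Suppose first that no non-trivial linear combination of the $\phi_j$ is constant. Fix $s>0$ and put $F(\omega)=(\omega_s,\Phi(\omega|s))$. Choose a countable dense set of piecewise linear functions in $\{h\in C([0,s],\R^d):h(0)=0\}$. The derivative of $F$ along such an $h$ is
\[
\Big(h(s),\ \int_0^sD\phi(\omega_r)\,h(r)\,dr\Big).
\]
If $(\alpha,\beta)\in\R^{d+m}$ is orthogonal to all these vectors, then $\alpha=0$ and $\nabla\ip{\beta}{\phi}$ vanishes along $\omega|s$. For almost every $\omega$, Lemma \ref{lem:analytic} then forces $\beta=0$. So for almost every $\omega$ there are $h_1,\dots,h_{d+m}$ in our countable set such that $y\mapsto F(\omega+\sum_jy_jh_j)$ has an invertible derivative at $0$.

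Fix such a tuple, and let $G$ be the set of paths at which this derivative is invertible and $F\in N$. By the inverse function theorem, $\{y:\omega+\sum_jy_jh_j\in G\}$ is Lebesgue null for every $\omega$. The theorems of Fubini and Cameron--Martin give $\W_\lambda(G)=0$. Thus $F(B)$ has a density for each $s>0$.

In the remaining case, a linear change of coordinates makes $\phi_1=1$. The first component of $\Phi(\omega|s)$ is then $s$. Apply the first case to $(\phi_2,\dots,\phi_m)$ and integrate in $s$.
\end{proof}

Apply Theorem \ref{thm:exchange} to the quantile rules of an optimizer. By \eqref{eq:markov} we may assume that $\E[\sigma_z^2]<\infty$ on $\Gamma$. In the standard problem, all particles with endpoint $x$ match. For such particles write $m(z)=m(x,\sigma_z)$. After inserting \eqref{eq:quadratic}, inequality \eqref{eq:cyclic} says that
\[
M_x=\big\{\big(\Phi(f_z),-Q\,m(z)\big):z\in\Gamma,\ e(f_z)=x\big\}
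\]
is cyclically monotone. By Rockafellar's theorem \cite[Theorem 24.8]{Ro}, $M_x$ is contained in the subdifferential of a proper convex function $u_x$.

Let $N$ be the set of $(x,y)$ such that $M_x$ has at least two points with first coordinate $y$. This set is analytic. Its $x$-sections are null, because a subdifferential contains at most one point almost everywhere. Hence $N$ is null. By Lemma \ref{lem:density} and the invertibility of $Q$, for almost all $(s,\omega)$ all particles in $\Gamma$ with past $\omega|s$ have the same value of $m$.

Choose $\beta$ with $\ip{\beta}{\phi}>0$. For $u<v$, the futures of $(\omega|s,u)$ and $(\omega|s,v)$ are ordered, and they give the same value of $\ip{\beta}{m}$. So they agree almost surely. Letting $s\downarrow0$ gives \eqref{eq:nofork}.

Since $\lambda\perp\mu$, Lemma \ref{lem:criterion} shows that the optimizer is unique and equals $\rho(B)$ for a rule $\rho$. The inclusion $M_x\subseteq\partial u_x$ is now \eqref{eq:gradient}.

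\subsection{The barrier}

If $\rho>|f|$ on the paths which extend $f$, put $\sigma_f(\eta)=\rho(f\oplus\eta)-|f|>0$. For a function $F$ on $S$, write $\Delta_F(g,\sigma)=F[g,\sigma]-F(g)$. For $\Sigma\subseteq S$, let $\Sigma^<$ be the set of proper initial segments of paths in $\Sigma$.

We use the monotonicity principle with a secondary cost from \cite[Section 5.3]{BCH}, which holds in $\R^d$ and for general $\lambda$ by \cite[Sections 6.3 and 7]{BCH}. In our situation it reads as follows.

\emph{Let $\tilde\gamma$ be bounded and Borel, and suppose that $\rho(B)$ minimizes $\E[\tilde\gamma_\tau]$ among the optimizers for $\gamma$. Then there is a Borel set $\Sigma\subseteq S$ with $B|\rho\in\Sigma$ almost surely, such that for $f\in\Sigma^<$ and $g\in\Sigma$ with $e(f)=e(g)$,
\begin{equation}\label{eq:BCH}
\big(\Delta_\gamma(f,\sigma_f),\Delta_{\tilde\gamma}(f,\sigma_f)\big)\le\big(\Delta_\gamma(g,\sigma_f),\Delta_{\tilde\gamma}(g,\sigma_f)\big)
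\end{equation}
in the lexicographic order.}

We may shrink $\Sigma$ so that $\rho=|g|$ on the paths which extend any $g\in\Sigma$. We may also assume that $\E[\sigma_f^2]<\infty$ for all $f\in\Sigma^<$. Indeed, $\E[\rho^2]<\infty$, so the exceptional paths form an evanescent set by the first lemma of \cite[Section 5]{BCH}.

Uniqueness of the optimizer makes the primary inequality strict.

\begin{proposition}\label{prop:strict}
There is a set $\Sigma$ as above such that $\Delta_\gamma(f,\sigma_f)<\Delta_\gamma(g,\sigma_f)$ for all $f\in\Sigma^<$ and $g\in\Sigma$ with $e(f)=e(g)$.
\end{proposition}

\begin{proof}
The optimizer is unique, so it minimizes every bounded secondary cost among the optimizers. We use the countably many costs
\[
\pm e^{-|f|}\qquad\text{and}\qquad\pm e^{-|f|}\,\1\{|f|\ge r,\ f(r)\in D\},
\]
where $r\ge0$ is rational and $D$ is a ball with rational center and radius. Let $\Sigma$ be the intersection of the corresponding sets.

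Suppose that $\Delta_\gamma(f,\sigma_f)=\Delta_\gamma(g,\sigma_f)$. Since both signs occur, \eqref{eq:BCH} gives $\Delta_{\tilde\gamma}(f,\sigma_f)=\Delta_{\tilde\gamma}(g,\sigma_f)$ for each of these costs. For the first cost this reads
\[
\big(e^{-|f|}-e^{-|g|}\big)\big(\E[e^{-\sigma_f}]-1\big)=0,
\]
so $|f|=|g|$. The other costs then give $f(r)=g(r)$ for all rational $r\le|f|$. Hence $f=g$. This is impossible, because $\rho$ stops at the end of $g$ and does not stop at the end of $f$.
\end{proof}

Let $R_x$ be the convex hull of $\{\Phi(g):g\in\Sigma,\ e(g)=x\}$. Take a path $\omega$ with $\omega|\rho(\omega)\in\Sigma$. At time $\rho(\omega)$, its value of $\Phi$ lies in the set $R_x$ attached to its position.

Now let $t<\rho(\omega)$, $f=\omega|t$ and $x=\omega_t$. Suppose that $\Phi(f)=\sum_j\alpha_j\Phi(g_j)$ is a convex combination with $g_j\in\Sigma$ and $e(g_j)=x$. By \eqref{eq:quadratic}, $\Delta_\gamma(g,\sigma_f)$ is an affine function of $\Phi(g)$ on paths ending at $x$. Proposition \ref{prop:strict} then gives
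\[
\Delta_\gamma(f,\sigma_f)=\sum_j\alpha_j\Delta_\gamma(g_j,\sigma_f)>\Delta_\gamma(f,\sigma_f),
\]
a contradiction. So $\Phi(f)\notin R_x$. This proves \eqref{eq:barrier} and completes the proof of Theorem \ref{thm:Brenier}. \qed

\section{A smooth cost with only randomized solutions}\label{sec:counter}

We prove Theorem \ref{thm:counter}. As in \cite[Section 6.4]{BCH}, a path may either stop or go on to a level which records its past. A single smooth functional cannot record the whole past. We use a sequence of them, and a later Brownian increment decides which one is recorded.

\smallskip
\noindent{\bf Step 1: the cost.} Let $(k_n)_{n\ge1}$ be a dense sequence of non-zero functions in $L^2[0,1]$. For $|f|\ge2$ put
\[
\ell_n(f)=\arctan\int_0^1k_n(r)f(r)\,dr\in(-2,2),\qquad r_n(f)=10^n+\ell_n(f)-f(2).
\]
Let $V_0=\{f\in S:|f|=1\}$. For $n\ge1$, let $V_n$ consist of the paths of length $t\ge2$ such that
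\[
|f(1)|\le1,\qquad n-1\le|f(2)-f(1)|\le n,\qquad\sup_{2\le r\le t}|f(r)-f(2)|=|f(t)-f(2)|=r_n(f).
\]
The first two conditions imply $r_n(f)\ge10^n-n-3>0$. Let $V=\bigcup_{n\ge0}V_n$.

Consider the separable Hilbert space $\mathsf H=\R^4\times L^2(\R_+,e^{-r}dr)$ and the continuous map
\[
J:S\to\mathsf H,\qquad J(f)=\big(t,\ f(1\wedge t),\ f(2\wedge t),\ f(t),\ f(\cdot\wedge t)\big),\quad t=|f| .
\]
We claim that $J(f_j)\to J(f)$ with $f_j\in V$ implies $f\in V$. Since $f_j(2\wedge|f_j|)-f_j(1)$ is bounded, a subsequence lies in a single $V_n$. The case $n=0$ is clear. For $n\ge1$ we have $r_n(f_j)\to r_n(f)$. The bound on the supremum passes to the limit at almost every time, and then at every time by continuity of $f$. The other conditions pass to the limit directly. This proves the claim.

Write the complement of the closure of $J(V)$ as a countable union of open balls. Sum smooth bump functions which are positive exactly on these balls, with rapidly decreasing weights. This gives a $C^\infty$ function $\Psi:\mathsf H\to[0,1]$, with bounded derivatives of all orders, whose zero set is the closure of $J(V)$. Put $\gamma=\Psi\circ J$. By the claim, $\{\gamma=0\}=V$. On paths of a fixed length, $J$ is affine and $2$-Lipschitz for the uniform norm. So $\gamma$ has the stated regularity.

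\smallskip
\noindent{\bf Step 2: stopping times of cost zero.} Let $N=\lceil|B_2-B_1|\rceil$, which is independent of $B|1$. On $\{|B_1|\le1\}$, let $T$ be the first time after $2$ at which $|B-B_2|=r_N(B)$. Let $\theta$ be a $[0,1]$-valued Borel function of $B|1$ which vanishes when $|B_1|>1$. Let $\tau_\theta$ equal $T$ with conditional probability $\theta$, and $1$ otherwise. It has cost zero. It is integrable because $N$ has Gaussian tails.

Conversely, let $\tau$ have cost zero, so that $B|\tau\in V$ almost surely. Brownian motion leaves $[B_2-r_N,B_2+r_N]$ immediately after $T$. Hence $\tau=T$ almost surely on $\{\tau\neq1\}$. It follows that $(B,\tau)$ has the law of $(B,\tau_\theta)$ with $\theta=\P(\tau>1\,|\,B)$, which is a function of $B|1$.

\smallskip
\noindent{\bf Step 3: the target determines $\theta$.} Given $B|2$, the point $B_T$ equals each of
\[
10^N+\ell_N(B)\qquad\text{and}\qquad2B_2-10^N-\ell_N(B)<0
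\]
with probability $\frac12$. Let $\theta_0=\frac12\1\{|B_1|\le1\}$ and $\mu=\law(B_{\tau_{\theta_0}})$. This law is absolutely continuous and has all moments. The optimizers for $\mu$ are exactly its embeddings of cost zero.

The intervals $(10^n-2,10^n+2)$ are disjoint. On the $n$-th of them, the law of $B_{\tau_\theta}$ is the standard Gaussian law plus $\frac12\P(N=n)$ times the image of $\theta\,\W$ under $10^n+\ell_n$. If $\tau_\theta$ embeds $\mu$, the signed measure $(\theta-\theta_0)\W$ therefore has zero image under each $\ell_n$. Its Fourier transform on $L^2[0,1]$ then vanishes at every $k_n$, and by continuity everywhere. So $\theta=\theta_0$ almost surely.

Thus every optimizer satisfies $\P(\tau=1\,|\,B)=\frac12$ on $\{|B_1|\le1\}$, and none is a function of $B$. \qed

\begin{thebibliography}{99}

\bibitem{ACH} B.~Acciaio, A.~M.~G.~Cox and M.~Huesmann. Model-independent pricing with insider information: a Skorokhod embedding approach. \emph{Adv. in Appl. Probab.} 53 (2021).

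\bibitem{BC} J.~R.~Baxter and R.~V.~Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977).

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G.~Cox and M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208 (2017), 327--400. arXiv:1307.3656.

\bibitem{BCH2} M.~Beiglb\"ock, A.~M.~G.~Cox and M.~Huesmann. The geometry of multi-marginal Skorokhod embedding. \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{BEES} M.~Beiglb\"ock, M.~Eder, C.~Elgert and U.~Schmock. Geometry of distribution-constrained optimal stopping problems. \emph{Probab. Theory Related Fields} 172 (2018).

\bibitem{BGMS} M.~Beiglb\"ock, M.~Goldstern, G.~Maresch and W.~Schachermayer. Optimal and better transport plans. \emph{J. Funct. Anal.} 256 (2009). arXiv:0802.0646.

\bibitem{BHT} M.~Beiglb\"ock, P.~Henry-Labord\`ere and N.~Touzi. Monotone martingale transport plans and Skorokhod embedding. \emph{Stochastic Process. Appl.} 127 (2017).

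\bibitem{BJ} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44 (2016).

\bibitem{BNS} M.~Beiglb\"ock, M.~Nutz and F.~Stebegg. Fine properties of the optimal Skorokhod embedding problem. \emph{J. Eur. Math. Soc.} 24 (2022). arXiv:1903.03887.

\bibitem{BH} N.~Bouleau and F.~Hirsch. \emph{Dirichlet Forms and Analysis on Wiener Space}. de Gruyter, 1991.

\bibitem{Br} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{FU} D.~Feyel and A.~S.~\"Ust\"unel. Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \emph{Probab. Theory Related Fields} 128 (2004).

\bibitem{GM} W.~Gangbo and R.~J.~McCann. The geometry of optimal transportation. \emph{Acta Math.} 177 (1996).

\bibitem{GKP0} N.~Ghoussoub, Y.-H.~Kim and A.~Z.~Palmer. PDE methods for optimal Skorokhod embeddings. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1807.10347.

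\bibitem{GKP1} N.~Ghoussoub, Y.-H.~Kim and A.~Z.~Palmer. A solution to the Monge transport problem for Brownian martingales. \emph{Ann. Probab.} 49 (2021). arXiv:1903.00527.

\bibitem{GKP2} N.~Ghoussoub, Y.-H.~Kim and A.~Z.~Palmer. Optimal stopping of stochastic transport minimizing submartingale costs. \emph{Trans. Amer. Math. Soc.} 374 (2021). arXiv:2003.06465.

\bibitem{JM} J.~Jacod and J.~M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es XV}, Springer, 1981.

\bibitem{Ke} H.~G.~Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984).

\bibitem{Ob} J.~Ob{\l}\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.} 1 (2004).

\bibitem{Ro} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Root} D.~H.~Root. The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.} 40 (1969).

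\bibitem{Rost} H.~Rost. Skorokhod stopping times of minimal variance. \emph{S\'eminaire de Probabilit\'es X}, Springer, 1976.

\end{thebibliography}

\end{document}
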